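\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\dd{{\mathrm d}}
\def\ii{{\mathrm i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{\textbf{On the positivity probabilities of L\'evy processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what the function $t\mapsto\p(X_t>0)$ says about a L\'evy process $X$. It is constant for symmetric processes without atoms and for subordinated strictly stable processes. We show that these are not the only examples: for each $\rho\in(1/2,1)$, any positive jumps satisfying an integrability condition can be balanced by negative jumps so that $\p(X_t>0)=\rho$ for all $t$. This gives all processes with constant positivity parameter in a class which contains every self-decomposable process with a logarithmic moment. For processes with bounded jumps, arithmetic or strongly non-lattice, we prove that a non-monotone process is either symmetric or is determined by this function up to a change of scale. Two counterexamples show that the main assumptions cannot be dropped.
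\end{abstract}

\section{Introduction}

Suppose that we are interested only in the timing of the fluctuations of a real L\'evy process $X$: how long it spends above zero, when it sets its records, or when it attains its maximum. The distributions of these random times depend on the process only through the positivity probabilities
\[
p(t)=\p(X_t>0),\qquad t>0,
\]
see \cite[Chapter VI]{Bertoin}, and \cite[Chapter XII]{Feller} for Sparre Andersen's original results on random walks. Conversely, $p$ can be recovered from the mean time spent above zero. The formulas are simplest when
\begin{equation}\label{const}
\p(X_t>0)=\rho\quad\text{for all } t>0.
\end{equation}
In this case the ladder time process is a stable subordinator. Getoor and Sharpe \cite{GS} proved that \eqref{const} holds if and only if, for every $t$, the fraction of $[0,t]$ spent above zero has exactly the generalized arcsine law with parameter $\rho$. Their theorem leaves open the question of which processes satisfy \eqref{const}.

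Let us recall the known examples. For $\rho=1/2$ we can take any symmetric process without atoms, so the positive jumps are arbitrary. For $\rho\ne1/2$ we have the strictly stable processes and the processes obtained from them by subordination. Among spectrally negative processes only the stable ones satisfy \eqref{const}, see \cite[Section 2.2]{AS}. We know of no other examples in the literature, and of no classification for processes with two-sided jumps. By contrast, much is known about the asymptotic version of \eqref{const}, which is Spitzer's condition \cite[Chapter 7]{Doney}.

These examples have a common analytic feature: the Laplace exponent can be continued from the imaginary axis to the ray $\arg(z)=\pi\rho$, and it is real on that ray. This is a linear condition. In this paper we solve it, and we find a family of processes with property \eqref{const} in which, as in the symmetric case, the positive jumps can be prescribed. They may be bounded, or supported on a countable set. We then prove that there are no further examples when the real part of the characteristic exponent is increasing and satisfies a mild integrability condition. We do not obtain a classification without assumptions, and an example shows that this one fails without monotonicity.

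We also consider the general inverse problem: which processes share the same function $p$? For bounded jumps the answer is that symmetry is the only source of universality. A non-monotone process which is not symmetric can be recovered from $p$ up to scale, provided that we compare processes which are arithmetic or strongly non-lattice.

Two earlier uniqueness theorems are close to this one. Kwa\'snicki \cite{Kw} proved a conjecture of Chaumont and Doney \cite{CD}, according to which a random walk or a L\'evy process that can take positive values is determined by the joint law of its ascending ladder times and heights. That result needs no restriction on the jumps, while ours uses the ladder times alone. Larsen \cite{Larsen} showed that most unbiased finitely supported walks on ${\mathbb Z}$ are determined by their return probabilities. Like him, we combine Laplace's method with a monodromy argument, although our equation is transcendental and its monodromy group need not be identified.

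The paper has four further sections. Section \ref{sec_const} deals with property \eqref{const} and Section \ref{sec_unique} with the inverse problem. The counterexamples are stated in Section \ref{sec_examples}, and all proofs are collected in Section \ref{sec_proofs}.

\section{Processes with constant positivity parameter}\label{sec_const}

We begin with some notation. We write $\Pi$ for the L\'evy measure of $X$, $\psi(z)=\ln\e[e^{zX_1}]$ for its Laplace exponent, and $\Psi(u)=-\psi(\ii u)$ for its characteristic exponent. Powers are taken with the principal branch. If \eqref{const} holds with $\rho\in(0,1)$, then letting $t\to0$ we see that $X$ has a Gaussian part or infinitely many jumps. Hence $X_t$ has no atoms \cite[Theorem 27.4]{Sato}, and $-X$ satisfies \eqref{const} with $1-\rho$. It is therefore enough to consider $\rho\ge1/2$.

\subsection{Balanced processes}

Fix $\rho\in(1/2,1)$ and set $\alpha=1/\rho\in(1,2)$. Let $B$ be a random variable such that $\p(B=1)=\rho$ and $\p(-B\in\dd y)=k(y)\dd y$ for $y>0$, where
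\[
k(y)=\frac{|\sin(\pi\alpha)|}{\pi}\,
\frac{y^{\alpha-1}}{y^{2\alpha}-2y^\alpha\cos(\pi\alpha)+1}.
\]
In terms of the Mittag-Leffler function $E_\alpha(w)=\sum_{n\ge0}w^n/\Gamma(1+\alpha n)$ we have
\begin{equation}\label{ML}
\e[e^{zB}]=E_\alpha(z^\alpha),\qquad \re(z)\ge0.
\end{equation}
This formula is classical, see for example \cite{Simon}. It follows by inverting the Laplace transform $s^{\alpha-1}/(s^\alpha-1)$ of the right-hand side: the pole gives the atom and the cut gives $k$. The law of $B$ is a Boolean stable law, and scale mixtures of such laws were studied in \cite{AH}. The kernel $k$ also appears in the fractional binomial formula of \cite{HH}. For us $B$ plays the role that a random sign plays when $\rho=1/2$.

\begin{definition}
We call $X$ \emph{$\rho$-balanced} if
\begin{equation}\label{balanced}
\psi(z)=cz^\alpha+\int_{(0,\infty)}\big(E_\alpha(x^\alpha z^\alpha)-1\big)\nu(\dd x),
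\qquad z\in\ii\R,
\end{equation}
where $c\ge0$ and $\nu$ is a positive measure with $\int\min(1,x^\alpha)\nu(\dd x)<\infty$.
\end{definition}

Every such pair $(c,\nu)$ defines a L\'evy process. Indeed, $z^\alpha$ is the exponent of a spectrally negative stable process, and by \eqref{ML} the integral is a locally uniform limit of compound Poisson exponents. The L\'evy measure equals $\rho\nu$ on $(0,\infty)$, and at $-y<0$ it has density
\[
\frac{c}{\Gamma(-\alpha)}y^{-1-\alpha}+\int_{(0,\infty)}k(y/x)\,\frac{\nu(\dd x)}{x}.
\]

\begin{theorem}\label{thm_balanced}
\begin{itemize}
\item[(i)] If $X$ is $\rho$-balanced, then $\p(X_t>0)=\rho\,\p(X_t\ne0)$ for all $t>0$. In particular, \eqref{const} holds if $c>0$ or $\nu$ is infinite.
\item[(ii)] If $B_1,\dots,B_n$ are independent copies of $B$, then for all $y_1,\dots,y_n>0$
\[
\p(y_1B_1+\dots+y_nB_n>0)=\rho.
\]
\end{itemize}
\end{theorem}

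On $(0,\infty)$, the L\'evy measure of a subordinated strictly stable process with $\rho\in(1/2,1)$ either vanishes or has an everywhere positive density. Thus Theorem \ref{thm_balanced} gives a new example whenever $\nu\ne0$ has bounded support or is not absolutely continuous.

\begin{example}
Take $\rho=2/3$. Consider the random walk whose step equals $1$ with probability $2/3$ and $-|C|^{2/3}$ with probability $1/3$, where $C$ is a standard Cauchy variable. By (ii), this walk is positive with probability exactly $2/3$ at every time $n\ge1$. Sparre Andersen's formula then shows that it stays positive for $n$ steps with probability $\Gamma(n+2/3)/(n!\,\Gamma(2/3))$. Both statements remain true if the steps are multiplied by an independent i.i.d.\ sequence with an arbitrary law on $(0,\infty)$.
\end{example}

\subsection{Classification}

\begin{theorem}\label{thm_class}
Assume that $\re\Psi$ is strictly increasing on $(0,\infty)$ and that
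\begin{equation}\label{integr}
\int_0^1|\Psi(u)|^2\,\frac{\dd u}{u}
+\int_1^\infty\frac{1}{(\re\Psi(u))^2}\,\frac{\dd u}{u}<\infty.
\end{equation}
\begin{itemize}
\item[(i)] Property \eqref{const} holds with $\rho=1/2$ if and only if $X$ is symmetric.
\item[(ii)] It holds with $\rho\in(1/2,1)$ if and only if $X$ is $\rho$-balanced.
\end{itemize}
\end{theorem}

\begin{remark}
The assumptions hold for every non-deterministic self-decomposable process with $\e[\ln(1+|X_1|)]<\infty$. The moment condition makes the first integral finite, since $|\Psi(u)|\le Cu+\int_{|x|>1}\min(2,u|x|)\Pi(\dd x)$ for $0<u<1$. The L\'evy density is $k_0(x)/|x|$, with $k_0$ non-increasing in $|x|$ on each half-line. Hence
\[
\re\Psi(u)=\tfrac12\sigma^2u^2+\int_\R(1-\cos x)\,k_0(x/u)\frac{\dd x}{|x|}
\]
is strictly increasing and grows at least logarithmically.
\end{remark}

The next result needs no assumptions. It shows that balanced processes are exactly those for which \eqref{const} holds after the addition of stable noise.

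\begin{proposition}\label{prop_max}
Let $\rho\in(1/2,1)$, let $X$ be any L\'evy process, and let $Z$ be an independent process with Laplace exponent $z^\alpha$. Then $X+sZ$ satisfies \eqref{const} for every $s>0$ if and only if $X$ is $\rho$-balanced.
\end{proposition}

\section{Uniqueness for processes with bounded jumps}\label{sec_unique}

In this section $\Pi$ has bounded support, so that $\psi$ is an entire function of exponential type. We call $X$ non-monotone if $X_1$ takes both signs with positive probability.

\begin{definition}
We call $X$ \emph{arithmetic} if it takes values in $h{\mathbb Z}$ for some $h>0$, and \emph{strongly non-lattice} if $\liminf_{u\to\infty}|\Psi(u)|>0$.
\end{definition}

A process is strongly non-lattice if it has a Gaussian part, if $\Pi$ has a non-zero absolutely continuous component, or if it has bounded variation and non-zero drift. Processes of neither type, such as a compound Poisson process with jumps $1$ and $-\sqrt2$, are not covered by our method.

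\begin{theorem}\label{thm_unique}
Let $X$ and $Y$ be non-monotone L\'evy processes with bounded jumps, each of them arithmetic or strongly non-lattice. If $\p(X_t>0)=\p(Y_t>0)$ for all $t>0$, then either $X$ has the same law as $cY$ for some $c>0$, or both processes are symmetric and strongly non-lattice.
\end{theorem}

Running a random walk with a Poisson clock, we obtain a converse to Sparre Andersen's universality theorem. Recall that Cram\'er's condition for $\xi$ is $\limsup_{u\to\infty}|\e[e^{\ii u\xi}]|<1$.

\begin{corollary}
Consider two random walks whose steps are bounded, take both signs, and are arithmetic or satisfy Cram\'er's condition. If their first strict ascending ladder epochs have the same law, then either both walks are symmetric or they differ in law only by a positive scale factor.
\end{corollary}

Here we have used the fact that the law of the first ladder epoch determines the positivity probabilities of the walk \cite[Section XII.7]{Feller}.

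\section{Counterexamples}\label{sec_examples}

Our first example shows that monotonicity cannot be removed from Theorem \ref{thm_class}.

\begin{proposition}\label{prop_half}
There is a non-symmetric L\'evy process satisfying \eqref{integr} such that $\p(X_t>0)=1/2$ for all $t>0$.
\end{proposition}

The second shows that in Theorem \ref{thm_unique} bounded jumps cannot be replaced by exponential moments of any fixed order.

\begin{proposition}\label{prop_BM}
Let $W$ be a standard Brownian motion, $\mu\ne0$ and $L>0$. There is a strongly non-lattice L\'evy process $X$ with $\Pi\ne0$ and $\e[e^{L|X_1|}]<\infty$ such that $\p(X_t>0)=\p(W_t+\mu t>0)$ for all $t>0$.
\end{proposition}

\section{Proofs}\label{sec_proofs}

Throughout this section $S_n$ denotes the value of $X$ at the $n$-th jump time of an independent Poisson process of rate one. This is a random walk with $\e[e^{\ii uS_1}]=\varphi(u):=1/(1+\Psi(u))$, and the numbers $\p(S_n>0)$ are averages of $p$. We will use the inversion formula
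\begin{equation}\label{GP}
\p(\xi>0)=\frac12+\frac1\pi\int_0^\infty\im\e[e^{\ii u\xi}]\,\frac{\dd u}{u},
\end{equation}
which holds, as an improper integral, whenever $\p(\xi=0)=0$. The theorems of Phragm\'en--Lindel\"of, Lindel\"of and Denjoy--Carleman--Ahlfors can be found in \cite{Nev}.

Let $\Delta=\{re^{\ii\vartheta}:r\ge0,\ \pi/2\le\vartheta\le\pi\rho\}$. Denote by ${\mathcal H}$ the set of bounded continuous functions on $\Delta$ which are analytic in its interior and real on the ray $\arg(z)=\pi\rho$. This set is closed under multiplication.

\begin{lemma}\label{lem_sector}
\begin{itemize}
\item[(i)] The function $E_\alpha(z^\alpha)$ belongs to ${\mathcal H}$ and has modulus at most one on $\Delta$.
\item[(ii)] If $\e[e^{z\xi}]$, $z\in\ii[0,\infty)$, extends to a function in ${\mathcal H}$, then $\xi$ has the law of $YB$ with $Y\ge0$ independent of $B$. In particular, $\p(\xi>0)=\rho\,\p(\xi\ne0)$.
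\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $w=z^\alpha$ sends $\Delta$ into the sector $|\arg(-w)|\le\pi(1-\alpha/2)$, and the ray $\arg(z)=\pi\rho$ onto the negative half-line. By \eqref{ML} we have $|E_\alpha|\le1$ on the boundary of this sector. Its opening is less than $\pi$ and $E_\alpha$ has order $1/\alpha<1$, so the Phragm\'en--Lindel\"of theorem gives the bound inside.

(ii) Let $\mu$ be the law of $\xi$ and let $m$ be the restriction of $\alpha\mu$ to $(0,\infty)$. The finite measure $\tilde\mu=\int\p(xB\in\cdot)\,m(\dd x)$ agrees with $\mu$ on $(0,\infty)$, and by (i) its transform belongs to ${\mathcal H}$. Consider
\[
D(z)=\int_{(-\infty,0]}e^{zx}(\mu-\tilde\mu)(\dd x).
\]
This function is bounded and analytic for $\re(z)>0$, and on $\ii[0,\infty)$ it agrees with an element of ${\mathcal H}$. By Morera's theorem it extends to a bounded analytic function in $0<\arg(z)<\pi\rho$, continuous up to the boundary and real on both boundary rays. Hence $\im D=0$ and $D$ is constant. It follows that $\mu=\tilde\mu+\mu(\{0\})\delta_0$, which is the claim.
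\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_balanced}]
By Lemma \ref{lem_sector}(i), for $z\in\Delta$ the integrand in \eqref{balanced} has non-positive real part and is bounded by $C\min(1,x^\alpha|z|^\alpha)$. Also $\re(z^\alpha)\le0$ on $\Delta$. Therefore $e^{t\psi}\in{\mathcal H}$, and Lemma \ref{lem_sector}(ii) applies to $X_t$. If $c>0$ or $\nu$ is infinite, then $\Pi$ is infinite and $\p(X_t=0)=0$. This proves (i).

The transform of the sum in (ii) is a product of elements of ${\mathcal H}$. The sum is non-zero almost surely, because given the signs of the $B_j$ it is either positive or has a density. We apply Lemma \ref{lem_sector}(ii) again.
\end{proof}

\begin{lemma}\label{lem_gen}
If for every $t>0$ the variable $X_t$ has the law of $Y_tB$, with $Y_t\ge0$ independent of $B$, then $X$ is $\rho$-balanced.
\end{lemma}

\begin{proof}
Put $n_t(\dd x)=t^{-1}\min(1,x^\alpha)\p(Y_t\in\dd x)$. For $z\in\ii\R$ we have
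\begin{equation}\label{nt}
\frac{e^{t\psi(z)}-1}{t}=\int_{[0,\infty)}H(z,x)\,n_t(\dd x),
\qquad H(z,x)=\frac{E_\alpha(x^\alpha z^\alpha)-1}{\min(1,x^\alpha)}.
\end{equation}
With $H(z,0)=z^\alpha/\Gamma(1+\alpha)$, the function $H(z,\cdot)$ is bounded and continuous. By \eqref{ML}, $\re H(\ii,x)$ is negative for all $x\ge0$, and its upper limit at infinity is at most $\rho-1$. It is thus bounded away from zero, and \eqref{nt} shows that the masses of $n_t$ stay bounded as $t\to0$. For $R\ge1$ we have, by \cite[Corollary 8.9]{Sato},
\[
\limsup_{t\to0}n_t([R,\infty))=\alpha\limsup_{t\to0}t^{-1}\p(X_t\ge R)\le\alpha\Pi([R,\infty)).
\]
So $n_t$ converges weakly on $[0,\infty)$ along some sequence $t\to0$. Passing to the limit in \eqref{nt} gives \eqref{balanced}, with $c$ coming from the mass of the limit at zero.
\end{proof}

The next proof obtains an analytic disc from moment conditions on a curve, an idea which goes back to Wermer \cite{Wermer}.

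\begin{proof}[Proof of Theorem \ref{thm_class}]
The assumptions imply that $\re\Psi$ is a homeomorphism of $[0,\infty)$. In particular $X_t$ and $S_n$ have no atoms, and the ``if'' parts follow from symmetry and from Theorem \ref{thm_balanced}. Assume now that \eqref{const} holds with $\rho\in[1/2,1)$ and that $X$ is not symmetric. We must show that $\rho>1/2$ and that $X$ is $\rho$-balanced.

\emph{Step 1.} Consider the region between the curve $\Psi([0,\infty))$ and its mirror image,
\[
K=\{\re\Psi(u)+\ii y:\ u\ge0,\ |y|\le|\im\Psi(u)|\}\cup\{\infty\}.
\]
We claim that if $g$ is continuous on $K$ and analytic in its interior, then
\begin{equation}\label{annih}
\int_\R g(\Psi(u))\frac{\dd u}{u}=0,
\end{equation}
provided that the integral converges absolutely.

Since $\p(S_n>0)=\rho$, formula \eqref{GP} shows that the principal value of $\int_\R\varphi^n\,\dd u/u$ is the same for all $n\ge1$. Therefore
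\[
\int_\R P(\varphi)\,\varphi^2(1-\varphi)^2\,\frac{\dd u}{u}=0
\]
for every polynomial $P$. The measure $\varphi^2(1-\varphi)^2\dd u/u$ has finite total variation by \eqref{integr}. The curve is a graph over the real axis, so $w=1/(1+q)$ maps $K$ onto a compact subset of the disc $|w-1/2|\le1/2$ with connected complement. By Mergelyan's theorem we can replace $P(w)$ by $g(1/w-1)(w+\epsilon)^{-2}(1-w+\epsilon)^{-2}$, where $\epsilon>0$. Letting $\epsilon\to0$ and using dominated convergence we obtain \eqref{annih}.

\emph{Step 2.} Let $(u_1,u_2)$ be a component of the non-empty set $\{u>0:\im\Psi(u)\ne0\}$, and let $\eta=\pm1$ be the sign of $\im\Psi$ on it. The corresponding component $\Omega$ of the interior of $K$ is a Jordan domain on the sphere, symmetric about the real axis. Choose a conformal map $\Phi$ of $\Omega$ onto the strip $|\im(\zeta)|<\pi/2$ which is real and increasing on $\Omega\cap\R$. By Carath\'eodory's theorem it extends to the boundary, and
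\[
\Phi(\Psi(\pm u))=\ell(u)\pm\ii\eta\pi/2,\qquad u_1<u<u_2,
\]
where $\ell:(u_1,u_2)\to\R$ is an increasing homeomorphism. We claim that
\begin{equation}\label{ell}
\int_{u_1}^{u_2}e^{-2|\ell(u)|}\frac{\dd u}{u}<\infty.
\end{equation}
By conformal invariance, planar Brownian motion started at $\Phi^{-1}(0)$ leaves $\Omega$ at a point with real part less than $\re\Psi(u)$ with probability $\frac2\pi\arctan e^{\ell(u)}$. If $u_1=0$ and $u$ is small, then on this event it hits the disc $|q|\le|\Psi(u)|$ before the imaginary axis. Hence $e^{\ell(u)}=O(|\Psi(u)|)$. If $u_2=\infty$ and $u$ is large, then on the complementary event it hits the line $\re(q)=\re\Psi(u)$ before the imaginary axis. Hence $e^{-\ell(u)}=O(1/\re\Psi(u))$. Now \eqref{ell} follows from \eqref{integr}.

\emph{Step 3.} For $h\in C_c^\infty(\R)$ and $|\im(\zeta)|<\pi/2$ define
\[
T(\zeta)=\int_\R\frac{h(x)\,\dd x}{\cosh^2(\zeta-x)}=\int_\R h'(x)\tanh(\zeta-x)\,\dd x.
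\]
By the Sokhotski--Plemelj formulas, $T$ is continuous on the closed strip and $T(x+\ii\pi/2)-T(x-\ii\pi/2)=2\pi\ii\,h'(x)$. Also $T(\zeta)=O(e^{-2|\re(\zeta)|})$. Put $g=T\circ\Phi$ on the closure of $\Omega$ and $g=0$ on the rest of $K$. This function is continuous, because it vanishes at both tips of $\Omega$. By \eqref{ell} we may apply \eqref{annih}, and we find that
\[
\int_{u_1}^{u_2}h'(\ell(u))\frac{\dd u}{u}=0\qquad\text{for all }h\in C_c^\infty(\R).
\]
Thus the image of $\dd u/u$ under $\ell$ is $\gamma$ times Lebesgue measure, for some $\gamma>0$. This means that $\ln u=\gamma\ell(u)+\gamma_0$, and in particular $(u_1,u_2)=(0,\infty)$.

\emph{Step 4.} Set $\beta=-\eta\pi\gamma/2\ne0$. The formula
\[
\Psi(u)=\Phi^{-1}\big((\ln u-\gamma_0)/\gamma+\ii\eta\pi/2\big)
\]
continues $\Psi$, as a function of $\ln u$, to the strip where $\im(\ln u)$ lies between $0$ and $\beta$. The continuation has non-negative real part and is real when $\im(\ln u)=\beta$. It tends uniformly to $0$ at the left end of the strip and to $\infty$ at the right end, so $\varphi$ tends to $1$ and $0$ respectively. Cauchy's theorem gives $\int_0^\infty\im\varphi\,\dd u/u=\beta$, and \eqref{GP} gives $\rho=1/2+\beta/\pi$.

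Therefore $\rho>1/2$, and in the variable $z=\ii u$ our strip is the sector $\Delta$. We conclude that $e^{t\psi}\in{\mathcal H}$ for all $t>0$. Lemmas \ref{lem_sector} and \ref{lem_gen} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_max}]
The ``if'' part follows from Theorem \ref{thm_balanced}. For the converse, fix $t>0$, let $\mu$ be the law of $X_t$, and define $\tilde\mu$ as in the proof of Lemma \ref{lem_sector}. That lemma shows that the convolution of $\tilde\mu$ with the law of $sZ_t$ gives mass $\rho\tilde\mu(\R)$ to $(0,\infty)$. Hence the signed measure $\lambda=\mu-\tilde\mu$, which is carried by $(-\infty,0]$, satisfies
\[
\int\p(x+sZ_t>0)\,\lambda(\dd x)=\rho\lambda(\R),\qquad s>0.
\]
Letting $s\to0$ we get $\lambda(\R)=\lambda(\{0\})$. Thus $\int_{(-\infty,0)}\p(sZ_t>|x|)\lambda(\dd x)=0$ for all $s>0$. In other words, the multiplicative convolution of the law of $Z_t$ on $(0,\infty)$ with the image of $\lambda|_{(-\infty,0)}$ under $x\mapsto1/|x|$ vanishes. The Mellin transform
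\[
\e[Z_1^{\ii v};Z_1>0]=\rho\,\Gamma(1+\ii v)/\Gamma(1+\ii\rho v)
\]
has no real zeros, see \cite{Zol} for this formula. So $\lambda$ is concentrated at zero, $X_t$ has the law of $Y_tB$, and Lemma \ref{lem_gen} applies.
\end{proof}

We turn to Theorem \ref{thm_unique}. Let $X$ satisfy its assumptions. If $X$ is arithmetic, we rescale it so that its jumps generate ${\mathbb Z}$ and put $\chi(z)=1-e^{-z}$. Otherwise we put $\chi(z)=z$. Define $f$ by $\psi=f\circ\chi$. In the arithmetic case
\[
f(y)=\sum_j\Pi(\{j\})\big((1-y)^{-j}-1\big)
\]
is a rational function whose poles are exactly $1$ and $\infty$.

Since $X$ is non-monotone, $\psi$ is strictly convex on $\R$ and tends to $+\infty$ at both ends. Let $\theta$ be its minimum point. The function $M(z)=\e[e^{zS_1}]=1/(1-\psi(z))$ is analytic in a vertical strip containing $0$ and $\theta$. Set $m=M(\theta)\le1$, and define analytic functions near $s=0$ by
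\[
M(z(s))=me^{s^2/2},\quad z(0)=\theta,\quad z'(0)>0,\qquad
y(s)=\chi(z(s)),\qquad r(s)=\frac{y(s)}{y(-s)}.
\]
We have $r(0)=1$ if $\theta\ne0$, and $r(0)=-1$ if $\theta=0$. The proof of the next lemma is a saddle point expansion in the manner of \cite{BR}.

\begin{lemma}\label{lem_local}
The function $p$ determines $m$ and $r$.
\end{lemma}

\begin{proof}
Let $\iota$ equal $0$, $1/2$ or $1$ according as $\theta$ is positive, zero or negative. We first show that for small $\delta>0$ there is $\epsilon>0$ such that
\begin{equation}\label{saddle}
\p(S_n>0)=\iota+\frac1{2\pi\ii}\int_{\theta-\ii\delta}^{\theta+\ii\delta}
M(z)^n\frac{\chi'(z)}{\chi(z)}\dd z+O(m^ne^{-\epsilon n}),
\end{equation}
with a principal value if $\theta=0$.

In the arithmetic case $\chi'/\chi=\sum_{j\ge1}e^{-jz}$ for $\re(z)>0$. So $\p(S_n>0)$ equals the integral term in \eqref{saddle} taken over $[c-\ii\pi,c+\ii\pi]$, with $c>0$ small. We move this segment to $\re(z)=\theta$, and the pole at zero contributes $\iota$. The support of $S_1$ contains zero and generates ${\mathbb Z}$, so $|M(\theta+\ii u)|<m$ for $0<|u|\le\pi$. This gives \eqref{saddle}.

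In the other case $S_1$ satisfies Cram\'er's condition, because $|\varphi|^{-2}\ge1+|\Psi|^2$. This condition fails exactly when $e^{\ii(u_jS_1-c_j)}\to1$ in probability for some $u_j\to\infty$ and real $c_j$, so it is preserved by an equivalent change of measure. Consequently
\[
\lambda:=\sup_{|u|\ge\delta}|M(\theta+\ii u)|/m<1.
\]
Esseen's inequality $\p(|\xi|\le x)\le Cx\int_{|u|\le1/x}|\e[e^{\ii u\xi}]|\dd u$, see \cite[Chapter III]{Petrov}, applied after exponential tilting by $\theta$, gives
\[
\p(|S_n|\le x)\le Cm^ne^{|\theta|x}(x+\lambda^n),\qquad x>0.
\]
So if $N$ is an independent standard normal variable, $\p(S_n>0)$ differs by $O(m^n\lambda^n)$ from
\[
\p(S_n+\lambda^nN>0)=\frac1{2\pi\ii}\int_{c+\ii\R}M(z)^ne^{\lambda^{2n}z^2/2}\frac{\dd z}{z}.
\]
We move the contour to $\re(z)=\theta$. The part with $|\im(z)|\ge\delta$ contributes $O(nm^n\lambda^n)$. On the remaining part the Gaussian factor can be replaced by one, at a cost of $O(m^n\lambda^{2n})$. This proves \eqref{saddle}.

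Now substitute $z=z(s)$ in \eqref{saddle} and deform the contour to a segment $[-\ii\delta',\ii\delta']$. The error has the same form as before, since $\re(s^2)<0$ near the endpoints. Only the even part of $y'/y$, which is $r'/(2r)$, contributes. We obtain
\[
\p(S_n>0)-\iota=\frac{m^n}{4\pi}\int_{-\delta'}^{\delta'}e^{-nv^2/2}\,
\frac{r'(\ii v)}{r(\ii v)}\dd v+O(m^ne^{-\epsilon' n})
\sim m^n\sum_{j\ge0}c_jn^{-j-1/2}.
\]
Here $c_j$ is a universal non-zero multiple of the coefficient of $s^{2j}$ in the even function $r'/r$.

The sequence $\p(S_n>0)$ determines $\iota$ as its limit, and hence $r(0)$. If $\iota=1/2$, then $m=1$. Otherwise $r'(0)=2y'(0)/y(0)\ne0$, so $m=\lim|\p(S_n>0)-\iota|^{1/n}$. In both cases the sequence determines all $c_j$, and therefore $r$.
\end{proof}

\begin{lemma}\label{lem_asympt}
The function $f$ has finitely many asymptotic values, and zero is not among them.
\end{lemma}

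\begin{proof}
In the arithmetic case $f(\infty)=\infty$, so assume that $f=\psi$. Finiteness follows from the Denjoy--Carleman--Ahlfors theorem. Suppose that $\psi\to0$ along a path $\Gamma$ going to infinity. This path eventually avoids the real axis.

For large $C$ the function $1/(C-\psi)$ is bounded in $|\re(z)|<1$, since $\re\psi(z)\le\psi(\re z)$. It is therefore uniformly continuous in $|\re(z)|\le1/2$. As $X$ is strongly non-lattice, it follows that $\Gamma$ eventually avoids some strip $|\re(z)|\le\epsilon$. After conjugating $\Gamma$ and replacing $X$ by $-X$ if necessary, we may assume that $\re(z)>\epsilon$ and $\im(z)>0$ on $\Gamma$.

We use the Wiener--Hopf factorization $-\psi(z)=\kappa(-z)\hat\kappa(z)$. Here $\kappa$ and $\hat\kappa$ are the Laplace exponents of the ladder height processes, which are possibly killed subordinators; see \cite[Chapter VI]{Bertoin}, or \cite[Section XVIII.3]{Feller} in the compound Poisson case. As observed by Kuznetsov and Peng \cite{KP}, the ascending ladder height process has bounded jumps, so $g(z)=\kappa(-z)$ is entire of exponential type. The factorization thus extends to $\re(z)\ge0$. On $\Gamma$ we have $|\hat\kappa(z)|\ge\hat\kappa(\re z)\ge\hat\kappa(\epsilon)>0$, hence $g\to0$ along $\Gamma$.

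We may replace $\Gamma$ by a simple polygonal path with the same property which starts at zero and otherwise lies in the open first quadrant. Let $D$ be the component of $\C\setminus(\Gamma\cup\bar\Gamma)$ containing the negative half-line. We have $g(z)=O(1+|z|)$ for $\re(z)\le0$. The Phragm\'en--Lindel\"of theorem, applied to $g(z)/(1+z)$ in the parts of $D$ lying in the first and fourth quadrants, extends this bound to $D$. Since $D\subset\C\setminus[0,\infty)$ and $g$ is bounded on $\partial D$, a second application shows that $g$ is bounded in $D$. By Lindel\"of's theorem $g(z)\to0$ as $z\to\infty$ in $D$. This is impossible, because $g(-x)=\kappa(x)\ge\kappa(1)>0$ for $x\ge1$.
\end{proof}

The main step is to show that the ratio of two solutions of $f(y)=q$ determines $f$.

\begin{lemma}\label{lem_rigid}
Let $f_1,f_2$ be meromorphic in $\C$, with zeros of the same order $d\in\{1,2\}$ at the origin. Assume that each has finitely many asymptotic values, none equal to zero. Let $a_j\not\equiv b_j$ be analytic functions in a domain $V$ such that
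\[
f_j(a_j(q))=f_j(b_j(q))=q\quad(j=1,2),\qquad a_1/b_1=a_2/b_2.
\]
If $d=2$, assume also that $V=\{|q|<\delta\}\setminus(-\delta,0]$ and that all four functions tend to zero as $q\to0$. Then either $a_2/a_1$ is constant or both $f_1$ and $f_2$ are even.
\end{lemma}

\begin{proof}
\emph{Step 1: monodromy.} Let $\Lambda$ be the countable set consisting of zero and all finite critical and asymptotic values of $f_1$ and $f_2$. Consider a path in $\C$ which avoids $\Lambda$, except that it may end at zero. Every solution of $f_j(z)=q$ can be continued along it, with a finite limit at its end. Indeed, at the end of a maximal continuation the cluster set is connected and countable, so it is a single point. This point is finite because the path meets no asymptotic value.

Choose $q_*\in V$ such that the segment $I=(0,q_*]$ avoids $\Lambda$. Let $R_j$ be the set of solutions of $f_j(z)=q_*$, which we call roots and identify with germs of $f_j^{-1}$ at $q_*$. Loops in $\C\setminus\Lambda$ based at $q_*$ induce a group $G$ of permutations of the disjoint union of $R_1$ and $R_2$. This group preserves algebraic identities between germs. It is transitive on each $R_j$, because $D_j=f_j^{-1}(\C\setminus\Lambda)$ has countable complement and is thus path connected.

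We need the following fact.
\begin{quote}
$(*)$ If a bijection $\tau:R_i\to R_j$ commutes with $G$, then there is a M\"obius map $h$ such that $f_j\circ h=f_i$ and $h\circ x=\tau x$ for every germ $x\in R_i$.
\end{quote}
To define $h(z)$ for $z\in D_i$, join a root $x$ to $z$ in $D_i$, project this path by $f_i$, and lift it by $f_j$ starting from $\tau x$. Since $\tau$ commutes with $G$, the endpoint is independent of the choices. We get a bijection $D_i\to D_j$. A disc with countably many points removed is path connected, so $h$ agrees locally with a branch of $f_j^{-1}\circ f_i$. Hence it extends to a locally univalent function on an open set with countable complement. The extension is injective, since otherwise there would be uncountably many disjoint pairs of points with equal images, and some pair would lie in $D_i$. Countable compact subsets of the sphere are removable for univalent functions, so $h$ is a M\"obius map.

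\emph{Step 2: roots which tend to zero.} Let $N_j\subset R_j$ be the set of roots which tend to zero when continued along $I$. There are exactly $d$ of them, and they are of order $|q|^{1/d}$. All other roots have finite non-zero limits. For $x\in R_j$ define
\[
A(x)=\{g\in G:gx\in N_j\},
\]
and note that $A(gx)=A(x)g^{-1}$. Suppose that four roots satisfy $x/y=x'/y'$ as germs. Applying $g$ and comparing orders of magnitude along $I$, we find that
\begin{equation}\label{orders}
A(x)\setminus A(y)=A(x')\setminus A(y'),\qquad
A(y)\setminus A(x)=A(y')\setminus A(x').
\end{equation}
In particular this holds for $(x,y,x',y')=(a_1,b_1,a_2,b_2)$.

The lemma follows if we can show that
\begin{equation}\label{goal}
A\text{ is injective on each }R_j,\qquad A(a_1)=A(a_2),\qquad A(b_1)=A(b_2).
\end{equation}
Indeed, $\tau(ga_1)=ga_2$ is then a well-defined bijection $R_1\to R_2$ which commutes with $G$ and preserves $A$. So $\tau b_1=b_2$ and $\tau N_1=N_2$. The map $h$ given by $(*)$ therefore fixes zero, and $z/h(z)$ is an affine function. It takes the same value at $a_1(q_*)$ and $b_1(q_*)$, so it is constant. Thus $a_2/a_1$ is constant.

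If $d=1$, the sets $A(x)$, $x\in R_j$, are non-empty and pairwise disjoint. In this case \eqref{goal} follows at once from \eqref{orders}.

\emph{Step 3: the case $d=2$.} Now $N_j=\{a_j,b_j\}$, and $a_j/b_j\to-1$ along $I$. Make $R_j$ into a graph whose edges are the pairs $gN_j$, $g\in G$. By transitivity all its vertices have the same degree. Note that $g\in A(x)$ means that $x$ lies on the edge $g^{-1}N_j$. The degree is one if and only if $A(a_j)\setminus A(b_j)$ is empty. By \eqref{orders} this happens for both graphs or for neither.

Suppose that it happens for both. Applying $(*)$ to the map which sends a root to its neighbour, we get a M\"obius map $h_j$ with $f_j\circ h_j=f_j$ and $h_j\circ a_j=b_j$. Then $h_j(0)=0$ and $h_j'(0)=-1$, so $h_j(z)=z/(\lambda_jz-1)$ for some $\lambda_j\in\C$. This gives $a_j/b_j=\lambda_ja_j-1$, and hence $\lambda_1a_1=\lambda_2a_2$. Either $a_2/a_1$ is constant, or $\lambda_1=\lambda_2=0$ and both functions are even.

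Suppose finally that both degrees are at least two. Then a vertex is the only common point of its edges, so $A$ is injective on each $R_j$. The set $A(a_j)\cap A(b_j)$ is the stabilizer of $N_j$. In view of \eqref{orders}, to prove \eqref{goal} it remains to show that the two stabilizers coincide.

Let $\sigma\in G$ be induced by the loop which follows $I$, goes once around a small circle about zero that avoids $\Lambda$, and returns. It exchanges $a_j$ and $b_j$ for both $j$. Assume that $gN_1=N_1$. Replacing $g$ by $g\sigma$ if necessary, we may assume that $g$ fixes $a_1$ and $b_1$. Then $x=ga_2$ and $y=gb_2$ satisfy $x/y=a_1/b_1=a_2/b_2$.

Suppose that $x\ne a_2$, so that also $y\ne b_2$. By \eqref{orders}, every edge at $a_2$ other than $N_2$ contains $x$. Such an edge exists, so $x\notin N_2$ and $x$ is the unique neighbour of $a_2$ outside $N_2$. In the same way, $y$ is the unique neighbour of $b_2$ outside $N_2$. Since $\sigma$ is an automorphism of the graph, $\sigma x=y$, however small the circle is. For a sufficiently small circle, $x$ and $\sigma x$ have the same limit along $I$, and this limit is not zero. Thus $x/y\to1$, which contradicts $a_2/b_2\to-1$.

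We conclude that $x=a_2$ and $y=b_2$, so $gN_2=N_2$. The reverse inclusion of stabilizers follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_unique}]
Let the indices $1$ and $2$ refer to $X$ and $Y$. By Lemma \ref{lem_local} we have $m_1=m_2=m$ and $r_1=r_2$. The function $q(s)=1-e^{-s^2/2}/m$ maps a half-neighbourhood of zero in $\re(s)>0$ conformally onto a slit disc $V$ centred at $1-1/m$, and $f_j(y_j(\pm s))=q(s)$. Define $a_j(q(s))=y_j(s)$ and $b_j(q(s))=y_j(-s)$.

Both functions $f_j$ have a simple zero at the origin if $m<1$, and a double zero if $m=1$. By Lemmas \ref{lem_asympt} and \ref{lem_rigid}, either both are even or $y_2=cy_1$ for a constant $c$. In the second case $f_1(z)=f_2(cz)$, and $c>0$ because $y_j'(0)>0$.

If both processes are strongly non-lattice, then $f_j=\psi_j$ and we are done. If one of them is arithmetic, its function $f_j$ has exactly one finite pole, at $1$, and so is not even. The other function then has a finite pole as well, so the other process is also arithmetic. Comparing the poles gives $c=1$, and the two rescaled processes have the same law.
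\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_half}]
We use the P\'olya-type characteristic function $\varphi_0(u)=\max(1-|u|,0)^2$. Its density $2(x-\sin x)/(\pi x^3)$ is bounded below by $c/(1+x^2)$ for some $c>0$. Let $b\ne0$ be a smooth real function with compact support in $(1,2)$. Let $w\ge0$ be a smooth even function equal to zero on $[-4,4]$ and to one outside $[-5,5]$. Put
\[
\Psi(u)=C(1-\varphi_0(u))+u^2w(u)+\ii\operatorname{sgn}(u)\big(b(|u|)-b(|u|/2)\big).
\]
The function $\Psi(u)-u^2-C(1-\varphi_0(u))$ is smooth, compactly supported, Hermitian and zero at the origin. So it equals $\int(1-e^{\ii ux})v(x)\dd x$ for a real Schwartz function $v$ which does not depend on $C$. For large $C$, therefore, $\Psi$ is the exponent of a Brownian motion plus a compound Poisson process. It satisfies \eqref{integr} and is not real.

On $(0,\infty)$ the function $\im\Psi$ is supported in $(1,4)$, where $\re\Psi=C$. Moreover, $\im\Psi(2u)=-\im\Psi(u)$ for $1<u<2$. Hence the integral in \eqref{GP} vanishes for $\xi=X_t$.
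\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_BM}]
Let $P(z)=z^2/2+\mu z$. Choose $A>0$ so large that the solutions $a_-<0<a_+$ of $P(z)=A$ satisfy $|a_\pm|>L$. For small $\epsilon>0$ set $Q(q)=1+\epsilon/(q-A)$ and
\[
h(z)=zQ(P(z))=z+\sum_\pm\frac{r_\pm}{z-a_\pm},\qquad
r_\pm=\frac{\epsilon a_\pm}{P'(a_\pm)}>0.
\]
We invert $h$ by the method of Biane \cite{Biane}. The domain $D=\{z:\sum_\pm r_\pm|z-a_\pm|^{-2}<1\}$ is the exterior of two small ovals around $a_\pm$. We have
\[
h(z)-h(z')=(z-z')\Big(1-\sum_\pm\frac{r_\pm}{(z-a_\pm)(z'-a_\pm)}\Big),
\]
so $h$ is injective on $D$ by the Cauchy--Schwarz inequality. Taking $z'=\bar z$, we see that $h$ preserves the sign of the imaginary part in $D$ and is real on $\partial D$. Thus it maps $D$ onto the complement of two short real intervals $J_\pm$ near $a_\pm$.

Let $\omega$ be the inverse map and put $\psi=P\circ\omega$. Then $\psi(0)=0$ and $\psi-P$ is bounded, so Cauchy's formula gives
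\[
\psi(\zeta)=P(\zeta)+\frac1\pi\int_{J_-\cup J_+}\im\psi(x+\ii0)
\Big(\frac1{x-\zeta}-\frac1x\Big)\dd x.
\]
On the upper sides of the intervals, $\im\psi=(\re\omega+\mu)\im\omega$ has the sign of $x$. Therefore $\psi$ is the Laplace exponent of $W_t+\mu t$ plus an independent compound Poisson process with L\'evy density
\[
\frac1\pi\int_{J_\pm}|\im\psi(x+\ii0)|\,e^{-xy}\dd x,\qquad \pm y>0.
\]
For small $\epsilon$ this process has the required exponential moment.

For small $c>0$, the substitution $\zeta=h(z)$ gives
\[
\p(X_t>0)=\frac1{2\pi\ii}\int_{c+\ii\R}e^{t\psi(\zeta)}\frac{\dd\zeta}{\zeta}
=\frac1{2\pi\ii}\int_{\omega(c+\ii\R)}e^{tP(z)}
\Big(\frac1z+\frac{Q'(P(z))}{Q(P(z))}P'(z)\Big)\dd z.
\]
The new contour is asymptotically vertical and passes between the ovals, to the right of zero. The term $1/z$ contributes $\p(W_t+\mu t>0)$. The other term is analytic in $D$, since $h(z)/z$ has no zeros or poles there. For this term we can move the contour to the line $z=-\mu+\ii v$, $v\in\R$. On this line the integrand is odd in $v$, so the integral vanishes.
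\end{proof}

\end{document}
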